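\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Var}{Var}

\title{Deterministic Massively Parallel $b$-Matching\\ with Linear Dependence on $1/\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic massively parallel algorithm that finds a $1+\eps$ approximation of maximum weight $b$-matching in any graph in $O(\eps^{-1}\log\log\bar d)$ rounds, where $\bar d$ is the average degree. For $n$ vertices and $m$ edges, it uses $n\cdot\poly(1/\eps)$ words per machine and $(m+n)\cdot\poly(1/\eps)$ words in total, whatever the budgets are. The previous algorithm for this problem [Ghaffari, Grunau and Mitrovi\'c, 2022] is randomized, has a round bound that is doubly exponential in $1/\eps$, and has polylogarithmic overhead in memory. Our bound also improves on the published $O(\eps^{-2}\log\log n)$ randomized bound for ordinary matching in unweighted bipartite graphs. For constant $\eps$ both memory bounds are linear, so the algorithm also runs in $O(\log\log\bar d)$ rounds of the Congested Clique.
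\end{abstract}

\section{Introduction}

Round compression lets a massively parallel algorithm find a constant approximation of maximum matching in $O(\log\log n)$ rounds. Ghaffari, Grunau and Mitrovi\'c~\cite{GGM} extended it to weighted $b$-matching and to approximation factor $1+\eps$. Their extension inherits two features of the work on ordinary matching. The compression relies on a random partition of the vertices. The factor $1+\eps$ is reached by calling a constant approximation many times, and paying the full $\log\log$ cost for every call.

We dispense with both. Our algorithm runs all the stages of the compression at the same time, as parts of one optimization process, and it replaces the random partition with an explicit family of subgraphs. Below we fix the model, discuss earlier results, state our theorem, and sketch the proof.

\subsection{Massively Parallel Computation Model}

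In the MPC model~\cite{KSV}, the input is spread arbitrarily over machines that hold $S$ words of $O(\log n)$ bits each. In a round, every machine computes on its data and then sends and receives at most $S$ words. We call $S$ the \emph{local memory}, and the sum over all machines the \emph{global memory}. The output may remain distributed. This matters here, since a $b$-matching can have far more than $S$ edges. We are mainly interested in the regime where $S$ is linear or nearly linear in $n$. All local computation in this paper takes polynomial time.

\subsection{State of the art for matching and $b$-matching}

Czumaj et al.~\cite{CLMMOS} introduced round compression. Their bound was improved to $O(\log\log n)$ in~\cite{GGKMR,ABBMS}, and was extended to maximal matching in~\cite{BHH} and to weighted matching in~\cite{GKMS}. For weighted $b$-matching, the algorithm of~\cite{GGM} takes $\exp(2^{O(1/\eps)})\cdot\log\log\bar d$ rounds. For constant $\eps$ it uses $\tilde O(n)$ local and $\tilde O(m+n)$ global memory. We know of no later improvement to this bound for general budgets.

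Better dependence on $\eps$ is known when all budgets equal one. The auction algorithm of Assadi, Liu and Tarjan~\cite{ALT} takes $O(\eps^{-2}\log\log n)$ rounds on unweighted bipartite graphs, and Bernstein et al.~\cite{BCDLST} extend this to weights. In unweighted general graphs, $\poly(1/\eps)$ calls to a constant approximation suffice~\cite{FMU}, and Mitrovi\'c and Sheu~\cite{MS} reduce the number to $O(\eps^{-7}\log(1/\eps))$. Recently, Chen~\cite{Chen} and Terao~\cite{Terao} obtained $O(\eps^{-2})$ passes for general graphs in the semi-streaming model. Chen handles weights with an additional factor $\log(1/\eps)$, and Terao announces an MPC version.

Linear dependence on $1/\eps$ has been achieved at the price of a nearly logarithmic dependence on $n$. Ahn and Guha~\cite{AG18} use $O(p/\eps)$ rounds of adaptive sampling with about $n^{1+1/p}$ space. With near-linear space this gives $O(\eps^{-1}\log n/\log\log n)$ rounds; see also Assadi~\cite{Assadi}.

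The MPC bounds above are randomized. For deterministic algorithms on general graphs, the best published bound that we know of is $O(\log\Delta)$ rounds for maximal matching in the Congested Clique~\cite{CDP}, where $\Delta$ is the maximum degree.

\subsection{Our Contribution}

In round bounds, $\log x$ stands for $\log_2\max(x,2)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that the following holds for all $\eps\in(0,1/2]$ and $s\ge\eps^{-c_0}$. A deterministic MPC algorithm finds a $1+\eps$ approximation of maximum weight $b$-matching in any graph in
\[
O\!\left(\frac1\eps\cdot\log\frac{\log\bar d}{\log s}\right)
\]
rounds, with $O(ns)$ local memory and $O(ms+n)$ global memory.
\end{theorem}

Taking $s=\eps^{-c_0}$ gives $O(\eps^{-1}\log\log\bar d)$ rounds. The memory is then within the bounds of~\cite{GGM} for every $\eps\ge1/\poly\log n$. Taking $s=n^{1/p}\ge\eps^{-c_0}$ gives $O(\eps^{-1}\log p)$ rounds, compared with $O(p/\eps)$ in~\cite{AG18}, although our global memory is then $O(mn^{1/p}+n)$. An MPC algorithm with $O(n)$ local and $O(n^2)$ global memory can be simulated in the Congested Clique with constant overhead~\cite{Lenzen,BDH}, so we also get the following.

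\begin{corollary}
For constant $\eps>0$, a $1+\eps$ approximation of maximum weight $b$-matching can be found deterministically in $O(\log\log\bar d)$ rounds, both in MPC with $O(n)$ local and $O(m+n)$ global memory and in the Congested Clique.
\end{corollary}

We do not prove that the round bound is optimal. It remains open whether its two factors can be combined additively, and whether $o(\log\log n)$ rounds are possible with near-linear memory. Our memory also carries a factor $\poly(1/\eps)$, whose large exponent we have not tried to reduce.

\subsection{Method Overview}

\paragraph{Levels.}
We place the edges on levels $0,\dots,K$, where $K=O(\log\log\bar d)$. All edges start on level $0$. The levels have rapidly decreasing sizes, and level $K$ fits on one machine. In each iteration, every level receives a share of every vertex's budget and computes a fractional solution on its own edges, together with vertex prices. An edge that is still too profitable at these prices is \emph{promoted} to the next level. The shares then move towards the levels with higher prices.

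Apart from some rare resets, an edge of a fixed optimal solution is promoted at most $K$ times in the whole run. Promotions therefore cost $O(K)\cdot\OPT$ in total, however many iterations we make. We update the shares by optimistic gradient steps~\cite{RS}, and bound their regret against a moving target in the manner of~\cite{Zinkevich}. This also costs $O(K)\cdot\OPT$ in total. Hence the average of $O(K/\eps)$ iterations has error $O(\eps)\cdot\OPT$.

Giving more importance to violated edges is an old idea~\cite{Clarkson}, used for matching in~\cite{Assadi,BGS}. In those works the importance of an edge doubles at each step, so an edge may need $\Theta(\log n)$ steps. Here it needs only $K$.

\paragraph{One level in $O(1)$ rounds.}
On a level other than the last, we cap the value of each edge. The caps have the same form as the initial values in~\cite{GJN,GGM}. As in~\cite{CLMMOS}, each machine receives a subgraph on a subset of the vertices. We do not, however, simulate a local process on it. The machine maximizes a concave function, and we average the maximizers. By Jensen's inequality, the loss is at most a variance term, so second moments are all that we need from the subgraphs.

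This allows us to list an explicit family of subgraphs, built from an expander and a $3$-transitive group, and to solve all of them. The family is larger than the level itself. To pay for this, the first levels shrink slowly, and later ones use the global memory that has been freed. A similar use of spare memory appears in~\cite{ASSWZ}.

\paragraph{Weights, odd sets and rounding.}
Each vertex has a separate price for each weight scale, as in edge-weighted online matching~\cite{FHTZ}. This keeps all errors proportional to $\OPT$, with no reduction to the unweighted case. Only the last level enforces the odd-set constraints. Large odd sets can be ignored in a $1+\eps$ approximation (see, e.g.,~\cite{AG14}), and the caps keep the other levels from contributing much to small ones. Chen~\cite{Chen} also confines the odd-set constraints to a sparse subgraph, by different means. Finally, we round the fractional solution until only $n\cdot\poly(1/\eps)$ edges are undecided, and one machine finishes.

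\section{Preliminaries}

\begin{definition}[$b$-matching]
Let $G=(V,E)$ be a simple graph with positive weights $w_e$ and positive integer budgets $b_v$. A \emph{$b$-matching} is a set of edges that contains at most $b_v$ edges at each vertex $v$. The largest weight of a $b$-matching is $\OPT$. A \emph{fractional $b$-matching} is a vector $x\in[0,1]^E$ whose entries at each vertex $v$ sum to at most $b_v$.
\end{definition}

For $F\subseteq E$, let $F(v)$ be the set of edges of $F$ at $v$, and let $F[U]$ be the set of edges of $F$ inside $U\subseteq V$. We identify edge sets with their indicator vectors. We write $x(F)=\sum_{e\in F}x_e$, $w(x)=\sum_ew_ex_e$, and $b_e=\min(b_u,b_v)$ for $e=\{u,v\}$. The positive part $(\cdot)_+$ and inequalities between vectors are taken entrywise.

\paragraph{Simplifying assumptions.}
We assume that $\eps=2^{-\ell}$ for an integer $\ell\ge10$, and that $s\ge\eps^{-c_1}$ for a sufficiently large constant $c_1$. We will find a $b$-matching of weight $(1-O(\eps))\OPT$ with $O(ns^2)$ local and $O(ms^2+n)$ global memory. Theorem~\ref{thm:main} follows by dividing $\eps$ by a constant and replacing $s$ with $\sqrt s$.

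If $m\le ns$, one machine solves the problem exactly. So we assume $m>ns$, and in particular $1/\eps<s<n$. We may assume $b_v\le n$. We may also assume that the weights are integers of size $\poly(n)$. Indeed, scaling the largest weight to $m/\eps$, rounding down, and deleting edges of weight zero loses at most $\eps\OPT$. We describe the algorithm in exact arithmetic and discuss precision in Section~\ref{sec:together}.

\paragraph{The polytope.}
Let $\cP$ be the convex hull of the $b$-matchings. It is closed under decreasing entries towards zero.

\begin{theorem}[{see \cite[Chapter 33]{Schrijver}}]\label{thm:polytope}
A fractional $b$-matching $x$ lies in $\cP$ if and only if
\begin{equation}\label{eq:odd}
x(E[U])+x(B)\le\lfloor h/2\rfloor,\qquad\text{where } h=\sum_{v\in U}b_v+|B|,
\end{equation}
for every $U\subseteq V$ and every set $B$ of edges with exactly one endpoint in $U$.
\end{theorem}

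For any fractional $b$-matching $x$, the left side of~\eqref{eq:odd} is at most $h/2$, and it is zero if $h\le1$. Hence $\frac23x\in\cP$ and $w(x)\le\frac32\OPT$.

\paragraph{Loads.}
\begin{definition}[Class, load, excess]
The \emph{class} of an edge $e$ is $k(e)=\lceil\log_2w_e\rceil$. The edge \emph{touches} the pair $(v,k)$ if $v\in e$ and $k(e)-\ell\le k\le k(e)$, where $k$ is an integer. A \emph{coordinate} is a pair touched by some edge. The \emph{load} of $x\in\mathbb R^E$ is the vector $Ax$ with
\[
(Ax)_{v,k}=\frac1{b_v}\sum_{e\text{ touches }(v,k)}x_e .
\]
For vectors indexed by coordinates, we set
\[
\ip{f}{f'}=\sum_{v,k}b_v2^kf_{v,k}f'_{v,k},\qquad\|f\|^2=\ip ff,\qquad\|f\|_1=\sum_{v,k}b_v2^k|f_{v,k}|,
\]
and $\|f\|_\infty=\max_{v,k}|f_{v,k}|$. The \emph{excess} of $x$ over $\rho>0$ is $\exc_\rho(x)=\|(Ax-\rho)_+\|_1$.
\end{definition}

An edge has two endpoints, and $\sum_{k\le k(e)}2^k<4w_e$. So for $x\ge0$,
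\begin{equation}\label{eq:norms}
\|Ax\|_1\le8w(x)\qquad\text{and}\qquad\|Ax\|^2\le8\|Ax\|_\infty\,w(x).
\end{equation}
The next lemma shows that the excess pays for restoring feasibility.

\begin{lemma}[Trimming]\label{lem:trim}
For $x\ge0$ and $\rho>0$, there is a vector $0\le y\le x$ such that $y(E(v))\le\rho b_v$ for every $v$, all but at most $n$ edges have $y_e\in\{0,x_e\}$, and
\[
w(y)\ge(1-4\eps)w(x)-\exc_\rho(x).
\]
\end{lemma}
\begin{proof}
Each vertex $v$ sorts its edges by decreasing class, accepts the first $\rho b_v$ units of $x$, and rejects the rest. It accepts at most one edge partially. Let $y_e$ be the smaller of the two amounts accepted by the endpoints of $e$.

Fix $v$, and let $t_k$ be the total value of $x$ on edges at $v$ of class at least $k$. The amount that $v$ rejects from a class $k$ that occurs at $v$ is at most
\[
(t_k-\rho b_v)_+\le b_v\big((Ax)_{v,k}-1\cdot\rho\big)_++t_{k+\ell+1},
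\]
and each such unit has weight at most $2^k$. Moreover,
$\sum_k2^kt_{k+\ell+1}=\sum_{e\in E(v)}2^{k(e)-\ell}x_e\le2\eps\sum_{e\in E(v)}w_ex_e$.
Summing over $v$ bounds the rejected weight by $\exc_\rho(x)+4\eps w(x)$.
\end{proof}

With $\rho=1$, the lemma shows that every $x\in[0,1]^E$ satisfies
\begin{equation}\label{eq:upper}
(1-4\eps)w(x)-\exc_1(x)\le\tfrac32\OPT .
\end{equation}
Applying~\eqref{eq:upper} to $x/\rho$, we get
\begin{equation}\label{eq:width}
w(x)\le2\rho\,\OPT\qquad\text{if $x\in[0,1]^E$, $\rho\ge1$ and $\|Ax\|_\infty\le\rho$.}
\end{equation}

\paragraph{MPC primitives.}
Sorting, prefix sums, aggregation by key, and copying of records take $O(1)$ deterministic rounds, with global memory linear in the size of the input and output~\cite{Goodrich,GSZ}. All edges at one vertex fit on one machine, so Lemma~\ref{lem:trim} can be carried out in $O(1)$ rounds. We also use the method of conditional expectations in the following standard form.

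\begin{lemma}[see \cite{CPS,CDP}]\label{lem:condexp}
Let $\Psi$ be a function of a uniformly random seed of $O(\log n)$ bits. Suppose that $\Psi$ is a sum of terms with $O(\log n)$-bit values, and that each term can be evaluated on any seed by a single machine. Then $O(1)$ deterministic rounds suffice to find a seed with $\Psi\ge\E[\Psi]$, or one with $\Psi\le\E[\Psi]$.
\end{lemma}
\begin{proof}
Fix $\lfloor\frac12\log_2n\rfloor$ bits at a time. For each of the at most $\sqrt n$ choices, every machine computes the conditional expectation of its terms by enumerating the remaining bits. These values are added along a tree of constant depth, and the best choice is broadcast.
\end{proof}

\section{$(1+\eps)$ Approximation of Fractional $b$-Matchings}\label{sec:fractional}

The goal of this section is the following theorem. Its second property will let us round the solution in spite of the odd-set constraints.

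\begin{theorem}\label{thm:fractional}
Within the round bound of Theorem~\ref{thm:main}, and with $O(ns^2)$ local and $O(ms^2)$ global memory, one can deterministically compute $\bar x\in[0,1]^E$ such that
\begin{enumerate}
\item[(i)] $w(\bar x)\le4\OPT$ and $w(\bar x)-\exc_1(\bar x)\ge(1-O(\eps))\OPT$;
\item[(ii)] some $x^\circ\in\cP$ satisfies $\bar x_e\le x^\circ_e+\eps^4b_e$ for every edge $e$.
\end{enumerate}
\end{theorem}

\subsection{Outline}

In each iteration, a level receives a vector $\theta\ge-1$ indexed by coordinates, and it tries to maximize the concave function
\[
\Phi(x)=w(x)-\tfrac12\|(\theta+Ax)_+\|^2 .
\]
A solution $x$ determines the \emph{prices} $\lambda=(\theta+Ax)_+$ and the \emph{profits}
\[
g_e=w_e-\sum_{(v,k)\text{ touched by }e}2^k\lambda_{v,k}.
\]
Thus $g$ is the gradient of $\Phi$ at $x$, we have $g\le w$, and $g\cdot y=w(y)-\ip\lambda{Ay}$ for every $y$. The next lemma describes what a level can do in constant time. We prove it in Section~\ref{sec:compression}.

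\begin{lemma}[One level]\label{lem:level}
Let $r\ge64$ be a power of two, let $nr^{113}\le M\le n^2$, let $F\subseteq E$ have at most $M$ edges, and let $\theta\ge-1$. In $O(1)$ deterministic rounds, with $O(\ell n)$ local and $O(\ell Mr^{226})$ global memory, one can compute a vector $x$ supported on $F$ and a set $R\subseteq F$ such that
\begin{enumerate}
\item[(a)] $0\le x_e\le\min(1,\,r^2b_en/M)$ for every $e$;
\item[(b)] $|R|\le16M/r$;
\item[(c)] every $b$-matching $Y\subseteq F\setminus R$ satisfies $g\cdot Y\le g\cdot x+24\,\OPT/r$, where $g$ is the profit vector of $x$.
\end{enumerate}
\end{lemma}

The last level does not need this lemma. Its edge set $F$ fits on one machine, which maximizes $\Phi$ over the vectors in $\cP$ supported on $F$. By first-order optimality, (c) then holds with $R=\emptyset$ and with no error term.

\subsection{The Levels}

We define upper bounds $m_0,m_1,\dots$ on the sizes of the levels. Let $m_0=m$. As long as $m_j>ns$, set
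\[
\omega_j=\min\left(\frac{m_j}{n},\frac{sm}{m_j}\right)\ge s,\qquad
m_{j+1}=\frac{16m_j}{\sqrt{r_j}},
\]
where $r_j$ is the largest power of four with $r_j^{300}\le\omega_j$. Let $K$ be the first index with $m_K\le ns$. The first term of $\omega_j$ measures the density of level $j$, and the second measures the global memory available to it. Since $s$ is large, Lemma~\ref{lem:level} applies with $(M,r)=(m_j,r_j)$ for every $j<K$.

\begin{lemma}\label{lem:params}
We have $K=O(\log(\log\bar d/\log s))$. Moreover, $r_j^2n/m_j\le\eps^4$ for all $j<K$, and
\[
\sum_{j<K}r_j^{-1/2}\le\eps,\qquad\sum_{j<K}m_jr_j^{226}=O(ms).
\]
\end{lemma}
\begin{proof}
Since $r_j\ge\omega_j^{1/300}/4$ and $s$ is large, $m_j/m_{j+1}\ge\omega_j^{1/600}/32\ge\omega_j^{1/700}\ge2$.

The indices with $\omega_j=sm/m_j$ form an initial segment. On this segment, $\log(sm/m_j)$ starts at $\log s$, grows by a factor of at least $1+1/700$ per step, and stays below $\log\bar d$. After it, $\log(m_j/n)$ starts below $\log\bar d$, is multiplied by at most $1-1/700$ per step, and stays above $\log s$ for $j<K$. This bounds $K$.

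Next, $r_j^2n/m_j\le(n/m_j)^{149/150}\le s^{-1/2}\le\eps^4$. We also have
\[
r_j^{-1/2}\le2\,(n/m_j)^{1/600}+2\,(m_j/(sm))^{1/600}.
\]
Each of the two terms varies at least geometrically with $j$ and is at most $2s^{-1/600}$. So the first sum is $O(s^{-1/600})\le\eps$. Finally, $m_jr_j^{226}\le m_j(sm/m_j)^{0.8}\le ms\,(m_j/m)^{0.2}$, and these terms sum to $O(ms)$.
\end{proof}

\subsection{The Iterative Process}

The algorithm makes $T=(K+1)/\eps$ iterations. It maintains edge sets $L_0=E$ and $L_1,\dots,L_K$. The \emph{level} of an edge is the largest $j$ with $e\in L_j$, so the levels partition $E$. For $j\ge1$, we cut the iterations into \emph{epochs of level $j$}, which are blocks of $\sqrt{r_{j-1}}$ consecutive iterations; the last block may be shorter. Level $0$ has a single epoch. By Lemma~\ref{lem:params}, the total number $N$ of epochs of all levels satisfies
\begin{equation}\label{eq:epochs}
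N\le K+1+\eps T=2\eps T .
\end{equation}

Each level $j$ has three vectors indexed by coordinates: its prices $\lambda^j$, its share $\alpha^j$, and an auxiliary vector $\beta^j$. We write $\lambda=(\lambda^0,\dots,\lambda^K)$, and likewise for $\alpha$ and $\beta$. Inner products of such tuples are summed over the levels. Let $\Pi$ be the orthogonal projection onto the set of valid shares,
\[
\cS=\Big\{\alpha\ge0:\ \textstyle\sum_j\alpha^j_{v,k}\le1\text{ for every coordinate }(v,k)\Big\}.
\]

\begin{framed}
\noindent\textbf{Algorithm 1.} For $t=1,\dots,T$:
\begin{enumerate}
\item For each level $j$ that starts an epoch, set $\lambda^j\gets0$ and $\beta^j\gets0$. If $j\ge1$, also set $L_j\gets\emptyset$.
\item Set $\alpha\gets\Pi(\beta+\lambda)$.
\item For all $j$ in parallel, let $F$ be the set of edges of level $j$, and let $\theta=\lambda^j-\alpha^j$.
\begin{itemize}
\item If $j<K$, obtain $x^j_t$ and $R^j_t$ from Lemma~\ref{lem:level} with $(M,r)=(m_j,r_j)$.
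\item If $j=K$, let $x^K_t$ maximize $\Phi$ over the vectors in $\cP$ supported on $F$, and let $R^K_t=\emptyset$.
\end{itemize}
In both cases, set $\lambda^j\gets(\theta+Ax^j_t)_+$.
\item Set $\beta\gets\Pi(\beta+\lambda)$. For each $j<K$, promote the edges of $R^j_t$ by adding them to $L_{j+1}$.
\end{enumerate}
Return $\bar x=\frac1T\sum_{t}\sum_jx^j_t$.
\end{framed}

The calls to Lemma~\ref{lem:level} are valid. We have $\theta\ge-1$ because $\lambda^j\ge0$ and $\alpha^j\le1$. Also, $|L_j|\le m_j$ at all times, by induction: during one of its epochs, $L_{j+1}$ receives at most $\sqrt{r_j}\cdot16m_j/r_j=m_{j+1}$ edges.

\subsection{Detailed analysis}

Let $\lambda_t^-$ and $\beta_t^-$ be the values of $\lambda$ and $\beta$ after Step~1 of iteration $t$. Let $\lambda_t$, $\alpha_t$ and $\beta_t$ be the values at the end of the iteration. Define the total price movement
\[
\Lambda=\sum_t\|\lambda_t-\lambda_t^-\|^2 .
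\]
Fix an optimal $b$-matching $Y$, and let $Y^j_t$ be the set of its edges that have level $j$ in Step~3 of iteration $t$. The shares that $Y$ would need are $\alpha^\star_t=(AY^0_t,\dots,AY^K_t)$. They lie in $\cS$, since $AY\le1$.

\begin{lemma}\label{lem:moves}
Every edge is promoted at most $N$ times and changes its level at most $2N$ times.
\end{lemma}
\begin{proof}
An edge that is added to $L_{j+1}$ has level greater than $j$ for the rest of the current epoch of level $j+1$. So it is added to $L_{j+1}$ at most once per such epoch. Its level changes only when it enters or leaves one of the sets, and it leaves at most as often as it enters.
\end{proof}

We now prove three inequalities, one each for the solutions, the prices and the shares.

\begin{lemma}[Solutions]\label{lem:solutions}
$\displaystyle\sum_{t,j}\big(w(x^j_t)-\ip{\lambda^j_t}{Ax^j_t}\big)\ge(T-N-24\eps T)\OPT-\sum_t\ip{\lambda_t}{\alpha_t^\star}$.
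\end{lemma}
\begin{proof}
Fix $t$ and $j$, and let $g$ be the profit vector of $x^j_t$. The corresponding prices are $\lambda^j_t$. Apply Lemma~\ref{lem:level}(c) to $Y^j_t\setminus R^j_t$ and use $g\le w$. This gives
\[
w(x^j_t)-\ip{\lambda^j_t}{Ax^j_t}\ge w(Y^j_t)-\ip{\lambda^j_t}{AY^j_t}-w(Y^j_t\cap R^j_t)-24\,\OPT/r_j,
\]
where the last term is absent for $j=K$. Now sum over $t$ and $j$. The terms $w(Y^j_t\cap R^j_t)$ add up to at most $N\cdot\OPT$ by Lemma~\ref{lem:moves}, and $\sum_j1/r_j\le\eps$ by Lemma~\ref{lem:params}.
\end{proof}

The other two inequalities use a standard property of projections. Suppose that $a^+$ is the projection of $a+f$ onto a closed convex set that contains $\mu$. Then $\ip{a+f-a^+}{\mu-a^+}\le0$, and so
\begin{equation}\label{eq:proj}
\ip f{\mu-a^+}\le\tfrac12\big(\|\mu-a\|^2-\|\mu-a^+\|^2-\|a^+-a\|^2\big).
\end{equation}

\begin{lemma}[Prices]\label{lem:prices}
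For every $\mu\ge0$ indexed by coordinates,
$\displaystyle\sum_{t,j}\ip{\mu-\lambda^j_t}{Ax^j_t-\alpha^j_t}\le\frac N2\|\mu\|^2-\frac\Lambda2$.
\end{lemma}
\begin{proof}
The vector $\lambda^j_t$ is the projection of $(\lambda_t^-)^j+(Ax^j_t-\alpha^j_t)$ onto the nonnegative orthant. Apply~\eqref{eq:proj}. The first two terms on its right side telescope within each epoch of level $j$, and each epoch starts with zero prices. The third terms add up to $-\Lambda/2$.
\end{proof}

\begin{lemma}[Shares]\label{lem:shares}
$\displaystyle\sum_t\ip{\lambda_t}{\alpha^\star_t-\alpha_t}\le36N\cdot\OPT+\frac\Lambda2$.
\end{lemma}
\begin{proof}
Applying~\eqref{eq:proj} to Steps~4 and~2, and then the Cauchy--Schwarz inequality, gives
\begin{align*}
\ip{\lambda_t}{\alpha^\star_t-\beta_t}&\le\tfrac12\big(\|\alpha_t^\star-\beta_t^-\|^2-\|\alpha_t^\star-\beta_t\|^2-\|\beta_t-\beta_t^-\|^2\big),\\
\ip{\lambda^-_t}{\beta_t-\alpha_t}&\le\tfrac12\big(\|\beta_t-\beta_t^-\|^2-\|\beta_t-\alpha_t\|^2\big),\\
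\ip{\lambda_t-\lambda^-_t}{\beta_t-\alpha_t}&\le\tfrac12\big(\|\lambda_t-\lambda_t^-\|^2+\|\beta_t-\alpha_t\|^2\big).
\end{align*}
Add these three lines and sum over $t$. It remains to show that
\begin{equation}\label{eq:track}
\tfrac12\sum_t\big(\|\alpha_t^\star-\beta_t^-\|^2-\|\alpha_t^\star-\beta_t\|^2\big)\le36N\cdot\OPT .
\end{equation}
Split this sum by level and by epoch. In the first iteration of an epoch of level $j$ we have $(\beta_t^-)^j=0$. The positive term is then $\frac12\|AY^j_t\|^2\le4\OPT$, by~\eqref{eq:norms}. Inside an epoch we have $(\beta^-_{t+1})^j=\beta^j_t$, so we pair the negative term of iteration $t$ with the positive term of iteration $t+1$. All entries involved lie in $[0,1]$, and therefore
\[
\tfrac12\big(\|AY^j_{t+1}-\beta^j_t\|^2-\|AY^j_t-\beta^j_t\|^2\big)\le\|AY^j_{t+1}-AY^j_t\|_1 .
\]
We discard the last negative term of each epoch. By~\eqref{eq:norms}, a change in the level of $e\in Y$ contributes at most $8w_e$ to the right side for each of two levels. By Lemma~\ref{lem:moves}, the left side of~\eqref{eq:track} is at most $4N\cdot\OPT+2N\cdot16\,\OPT$.
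\end{proof}

\begin{proof}[Proof of properties (i) and (ii) of Theorem~\ref{thm:fractional}]
In each iteration the vectors $x^j_t$ have disjoint supports, so $\bar x\in[0,1]^E$. Property~(ii) holds with $x^\circ=\frac1T\sum_tx^K_t$, by Lemma~\ref{lem:level}(a) and Lemma~\ref{lem:params}.

For (i), let $\mu\ge0$. We use $\sum_j\alpha^j_t\le1$, then Lemma~\ref{lem:prices}, and then Lemmas~\ref{lem:solutions} and~\ref{lem:shares}:
\begin{align*}
T\big(w(\bar x)-\ip\mu{A\bar x-1}\big)
&\ge\sum_{t,j}\big(w(x^j_t)-\ip\mu{Ax^j_t-\alpha^j_t}\big)\\
&\ge\sum_{t,j}\big(w(x^j_t)-\ip{\lambda^j_t}{Ax^j_t-\alpha^j_t}\big)-\frac N2\|\mu\|^2+\frac\Lambda2\\
&\ge(T-37N-24\eps T)\OPT-\frac N2\|\mu\|^2 .
\end{align*}
The two terms $\Lambda/2$ have cancelled. Let $\mu$ equal $2$ on the coordinates where $A\bar x>1$, and $0$ elsewhere. Then $\ip\mu{A\bar x-1}=2\exc_1(\bar x)$ and $\|\mu\|^2\le4\|A\bar x\|_1\le32w(\bar x)$. Dividing by $T$ and using~\eqref{eq:epochs}, we get
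\begin{equation}\label{eq:final}
(1+32\eps)w(\bar x)-2\exc_1(\bar x)\ge(1-98\eps)\OPT\ge0 .
\end{equation}
Subtracting~\eqref{eq:final} from twice~\eqref{eq:upper} gives $(1-40\eps)w(\bar x)\le3\OPT$. Hence $w(\bar x)\le4\OPT$. Substituting this into~\eqref{eq:final} gives $w(\bar x)-\exc_1(\bar x)\ge(1-226\eps)\OPT$.
\end{proof}

\subsection{MPC implementation}

The projection $\Pi$ acts separately on the $K+1$ entries of each coordinate. On a nonnegative input, it subtracts a common nonnegative amount from these entries and takes positive parts. In particular, zero entries stay zero. It follows by induction that $\lambda^j$, $\alpha^j$ and $\beta^j$ vanish outside the $O(\ell m_j)$ coordinates touched by $L_j$. We store only the nonzero entries.

Finding the levels, computing loads, applying $\Pi$ and updating the running average each take $O(1)$ rounds by sorting and aggregation. Level $K$ needs $O(\ell ns)$ words on one machine. The other levels need $O(\ell ms)$ words in total, by Lemma~\ref{lem:params}. So an iteration takes $O(1)$ rounds, and the algorithm takes $O(K/\eps)$ rounds. Since $\ell\le s$, this completes the proof of Theorem~\ref{thm:fractional}.

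\section{Deterministic Round Compression}\label{sec:compression}

We now prove Lemma~\ref{lem:level}, and keep its notation throughout the section.

\subsection{The Capped Problem}

Let $D=M/n\le n$ and $d_v=\max(|F(v)|,D)$. Then $d_v\le n$ and $\sum_vd_v\le3M$. Give each edge $e=\{u,v\}\in F$ the cap
\[
c_e=\min\left(1,\ \frac{r^2b_u}{d_u},\ \frac{r^2b_v}{d_v}\right),
\]
and set $c_e=0$ outside $F$. We have $\|Ac\|_\infty\le r^2$ and $c_e\le r^2b_e/D$. Ideally we would maximize $\Phi$ subject to these caps. The next lemma says that we can nearly do so, after setting aside a few edges.

\begin{lemma}\label{lem:simulate}
Within the resource bounds of Lemma~\ref{lem:level}, one can compute a set $R_0\subseteq F$ with $|R_0|\le13M/r$ and a vector $x$ with the following properties. Let $F'=F\setminus R_0$, and let $\cQ$ be the set of vectors $0\le y\le c$ supported on $F'$. Then $x\in\cQ$, $\|Ax\|_\infty\le2$, and
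\[
\Phi(x)\ge\max_{y\in\cQ}\Phi(y)-32r^{-7}\OPT .
\]
\end{lemma}

We first deduce Lemma~\ref{lem:level}. The proof of Lemma~\ref{lem:simulate} takes up the rest of the section.

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Take $x$ and $R_0$ from Lemma~\ref{lem:simulate}. Let $R_1$ consist of the $\lfloor M/r\rfloor$ edges of $F'$ with the largest values of $c_eg_e$, or of all of $F'$ if it has fewer edges. We find $R_1$ by sorting, and return $R=R_0\cup R_1$. Properties (a) and (b) are immediate.

Let $y\in\cQ$. By~\eqref{eq:width}, $w(y)\le2r^2\OPT$ and $w(x)\le4\OPT$. Both $Ax$ and $Ay$ are nonnegative, so~\eqref{eq:norms} gives
\[
\|A(y-x)\|^2\le\|Ay\|^2+\|Ax\|^2\le(16r^4+64)\OPT\le17r^4\OPT .
\]
For all real $a$ and $z$ we have
\begin{equation}\label{eq:smooth}
(a+z)_+^2\le a_+^2+2a_+z+z^2 .
\end{equation}
The point $x+\delta(y-x)$ lies in $\cQ$ for $\delta\in[0,1]$. Hence
\[
32r^{-7}\OPT\ge\Phi(x+\delta(y-x))-\Phi(x)\ge\delta\,g\cdot(y-x)-\tfrac{17}2\delta^2r^4\OPT .
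\]
Taking $\delta=r^{-5}$ and using $r\ge64$, we obtain
\begin{equation}\label{eq:gap}
g\cdot y\le g\cdot x+9\,\OPT/r\qquad\text{for all }y\in\cQ .
\end{equation}
In particular, $\sum_{e\in F'}c_e(g_e)_+\le w(x)+9\OPT/r\le5\OPT$. By the choice of $R_1$, every $e\in F\setminus R$ therefore has $c_eg_e\le5r\,\OPT/M$.

Now let $Y\subseteq F\setminus R$ be a $b$-matching. Its edges with $c_e=1$ form a vector in $\cQ$, and~\eqref{eq:gap} bounds their total profit. Each other edge has $c_e=r^2b_v/d_v$ for an endpoint $v$, and we charge it to $v$. At most $b_v$ edges are charged to $v$. So the total profit of these edges is at most
\[
\sum_vb_v\cdot\frac{5r\,\OPT}M\cdot\frac{d_v}{r^2b_v}\le\frac{15\,\OPT}r .
\]
This proves (c).
\end{proof}

\subsection{Labeling the Vertices}

Let $P=r^{113}$, and let $C\ge1$ be the largest power of four with $CP\le D$. Thus $D<4CP$. Each vertex $v$ gets a label $(\chi_v,\psi_v)\in\{0,1\}^{\log_2C}\times\mathbb F_P$. The \emph{color} of an edge $e=\{u,v\}$ is $\chi(e)=\chi_u\oplus\chi_v$.

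\begin{definition}[Irregular edge]
An edge $\{u,v\}\in F$ is \emph{irregular} if $\psi_u=\psi_v$, or if one of the following holds for either naming of its endpoints:
\begin{enumerate}
\item[(1)] more than $rd_v/(CP)$ edges of $F$ join $v$ to vertices with the same label as $u$;
\item[(2)] the sum of $d_{v'}$ over all vertices $v'$ with $\psi_{v'}=\psi_v$ is more than $rM/P$.
\end{enumerate}
\end{definition}

\begin{lemma}
A labeling with at most $13M/r$ irregular edges can be found in $O(1)$ deterministic rounds.
\end{lemma}
\begin{proof}
Choose uniform, pairwise independent labels from a seed of $O(\log n)$ bits, and fix an edge. The event $\psi_u=\psi_v$ has probability $1/P\le1/r$. The count in (1) has expectation at most $1+d_v/(CP)\le2d_v/(CP)$. The sum in (2) has expectation at most $d_v+3M/P\le4M/P$, because $d_v\le n\le M/P$. By Markov's inequality, the five possible reasons for irregularity have total probability at most $(1+2\cdot2+2\cdot4)/r=13/r$.

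Let $\Psi$ count the pairs consisting of an edge and a reason that applies to it. A machine that holds $F(v)$ can evaluate the first reason and reason (1) for these edges. A single machine that holds all the numbers $|F(v)|$ can count the occurrences of reason (2). So Lemma~\ref{lem:condexp} applies.
\end{proof}

Fix such a labeling, and let $R_0$ be the set of irregular edges. At a vertex $v$, the color of an edge $\{u,v\}$ and the value $\psi_u$ together determine the label of $u$. The edges of $F'(v)$ with a given color and a given $\psi_u$ therefore
\begin{equation}\label{eq:cell}
\text{number at most }\frac{rd_v}{CP}\qquad\text{and have total cap at most }\frac{r^3b_v}{CP}.
\end{equation}

\subsection{An Explicit Family of Samples}

We sample colors with an expander. For every square $C$, the Margulis--Gabber--Galil graph is an explicit $8$-regular multigraph on $C$ vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2$; see~\cite[Theorem 8.2]{HLW}. Identify its vertices with the colors, and let $X$ be its random walk matrix raised to the power $30\log_2r$. Then $X$ is doubly stochastic and has at most $r^{90}$ nonzero entries per row. Since $(5\sqrt2/8)^6<1/2$, it multiplies the Euclidean length of every vector with zero sum by at most $r^{-5}$.

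We sample values of $\psi$ with the group $\mathrm{PGL}_2(\mathbb F_P)$. It has $P^3-P$ elements and acts $3$-transitively on the $P+1$ points of $\mathbb F_P\cup\{\infty\}$. Fix a set $Q_0$ of $r^{10}+1$ points, and let $Q$ be its image under a uniformly random group element. Every point lies in $Q$ with probability $q=(r^{10}+1)/(P+1)$. Conditioned on a given point lying in $Q$, any other point lies in $Q$ with probability $\pi=r^{10}/P$. Any two other points then both lie in $Q$ with probability $\frac{r^{10}(r^{10}-1)}{P(P-1)}\le\pi^2$.

\begin{definition}[Sample]
A \emph{sample} $\sigma$ consists of a color $i$ and a group element, which determines $Q$. Its vertex set is $U=\{v:\psi_v\in Q\}$. An edge $e\in F'[U]$ has \emph{multiplier} $\nu_e=CX_{i,\chi(e)}/\pi$, and every other edge has $\nu_e=0$. The edges of the sample are those with $\nu_e>0$.
\end{definition}

There are fewer than $CP^3$ samples, and the algorithm processes all of them. Expectations below refer to a uniformly random sample and serve only the analysis. We write $\E_v$ and $\Var_v$ when we condition on $v\in U$, and $\nu y$ for the entrywise product. The endpoints of an edge of $F'$ have different values of $\psi$, so
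\begin{equation}\label{eq:unbiased}
\E_v[\nu_e]=1\quad\text{and}\quad\E[\nu_e]=q\qquad\text{for all }e\in F'(v).
\end{equation}

\begin{lemma}\label{lem:size}
Every sample has at most $n$ edges.
\end{lemma}
\begin{proof}
An edge of the sample at $v\in U$ has one of at most $r^{90}$ colors, and its other endpoint has one of at most $r^{10}$ values of $\psi$. By~\eqref{eq:cell}, there are at most $r^{101}d_v/(CP)$ such edges. By condition (2), the sum of $d_v$ over the vertices of $U$ that have an edge in $F'$ is at most $(r^{10}+1)rM/P$. So the sample has at most $2r^{112}M/(CP^2)\le8r^{112}n/P\le n$ edges, where we used $M<4nCP$.
\end{proof}

The next lemma holds for every vector below the caps. We can therefore apply it to an optimal solution that the algorithm does not know.

\begin{lemma}\label{lem:variance}
For every $y\in\cQ$ and every coordinate $(v,k)$,
$\ \Var_v\big[(A(\nu y))_{v,k}\big]\le2r^{-7}(Ay)_{v,k}$.
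\end{lemma}
\begin{proof}
Let $Z=(A(\nu y))_{v,k}$ and $a=(Ay)_{v,k}$. Let $f(\chi,\psi)$ be the sum of $y_e/b_v$ over the edges $e=\{u,v\}$ that touch $(v,k)$ and have $\chi(e)=\chi$ and $\psi_u=\psi$. These numbers sum to $a$, they vanish for $\psi=\psi_v$, and each is at most $r^3/(CP)$ by~\eqref{eq:cell}. Put
\[
f_i(\psi)=C\sum_\chi X_{i,\chi}f(\chi,\psi)\le\frac{r^3}P,\qquad
\bar f(\chi)=\sum_\psi f(\chi,\psi)\le\frac{r^3}C .
\]
When $v\in U$ we have $Z=\pi^{-1}\sum_{\psi\in Q}f_i(\psi)$.

First fix $i$. Conditioned on $v\in U$, the events $\psi\in Q$ for $\psi\ne\psi_v$ have probability $\pi$ and nonpositive covariances. Hence
\[
\E_v[Z\mid i]=\sum_\psi f_i(\psi)=C(X\bar f)_i,\qquad
\Var_v[Z\mid i]\le\frac1\pi\sum_\psi f_i(\psi)^2\le r^{-7}\sum_\psi f_i(\psi).
\]
The average of $C(X\bar f)_i$ over $i$ is $a$. So the conditional variance is at most $r^{-7}a$ on average.

Now apply the contraction property of $X$ to the vector $\bar f-a/C$. The variance of the conditional mean is
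\[
\frac1C\sum_i\big(C(X\bar f)_i-a\big)^2\le Cr^{-10}\sum_\chi\bar f(\chi)^2\le r^{-7}a .
\]
The law of total variance completes the proof.
\end{proof}

\subsection{MPC Simulation}

\begin{framed}
\noindent\textbf{Algorithm 2.}
\begin{enumerate}
\item Compute the labels and the set $R_0$.
\item For each sample $\sigma$ in parallel, let $x^\sigma$ maximize $\Phi(y)$ subject to $0\le y\le\nu c$.
\item Return $R_0$ and $x=\E[x^\sigma]/q$.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:load}
If $y$ maximizes $\Phi$ over a box $\{0\le y\le c'\}$, then $\|Ay\|_\infty\le2$.
\end{lemma}
\begin{proof}
Suppose that $(Ay)_{v,k}>2$. Among the edges that touch $(v,k)$ and have positive value, let $e$ have the smallest class. All of these edges also touch $(v,k(e))$. Since $\theta\ge-1$, the price of $(v,k(e))$ is greater than $1$. So the profit of $e$ is less than $w_e-2^{k(e)}\le0$, and decreasing $y_e$ increases $\Phi$, a contradiction.
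\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simulate}]
By~\eqref{eq:unbiased}, $x\in\cQ$. The vector $x^\sigma$ vanishes on the edges at $v$ unless $v\in U$, so
\[
(Ax)_{v,k}=\E_v\big[(Ax^\sigma)_{v,k}\big].
\]
Lemma~\ref{lem:load} now gives $\|Ax\|_\infty\le2$.

Let $x^\star$ maximize $\Phi$ over $\cQ$. By Lemma~\ref{lem:load}, \eqref{eq:width} and~\eqref{eq:norms}, we have $\|Ax^\star\|_1\le32\OPT$. Define
\[
\Phi_\sigma(y)=w(y)-\frac12\sum_{(v,k):\,v\in U}b_v2^k\big(\theta_{v,k}+(Ay)_{v,k}\big)_+^2 .
\]
On vectors supported inside $U$, this differs from $\Phi$ by a constant. The vector $\nu x^\star$ is feasible in Step~2, so $\Phi_\sigma(x^\sigma)\ge\Phi_\sigma(\nu x^\star)$. We bound the expectations of both sides. By Jensen's inequality,
\[
\frac1q\E[\Phi_\sigma(x^\sigma)]=w(x)-\frac12\sum_{v,k}b_v2^k\,\E_v\Big[\big(\theta_{v,k}+(Ax^\sigma)_{v,k}\big)_+^2\Big]\le\Phi(x).
\]
By~\eqref{eq:unbiased}, \eqref{eq:smooth} and Lemma~\ref{lem:variance},
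\[
\frac1q\E[\Phi_\sigma(\nu x^\star)]\ge\Phi(x^\star)-\frac12\sum_{v,k}b_v2^k\Var_v\big[(A(\nu x^\star))_{v,k}\big]\ge\Phi(x^\star)-r^{-7}\|Ax^\star\|_1 .
\]
Hence $\Phi(x)\ge\Phi(x^\star)-32r^{-7}\OPT$.

For the implementation, attach to each edge its weight and cap, the labels and budgets of its endpoints, and the $O(\ell)$ entries of $\theta$ at the coordinates that it touches. Copy this record to every sample that contains the edge. By Lemma~\ref{lem:size}, a sample takes $O(\ell n)$ words, so Step~2 is local. All samples together take $O(\ell nCP^3)=O(\ell Mr^{226})$ words. Step~3 is one aggregation.
\end{proof}

\section{$(1+\eps)$ Approximation of Weighted $b$-Matchings}

It remains to round the fractional solution. We cannot send its support to one machine, and we cannot send the final $b$-matching there either. We therefore commit to most edges in a distributed way, and do so only at vertices with large budgets.

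\begin{lemma}\label{lem:round}
Given $\bar x$ as in Theorem~\ref{thm:fractional}, a $b$-matching of weight $(1-O(\eps))\OPT$ can be computed in $O(1)$ deterministic rounds, with $O(n/\eps^4)$ local and $O(m+n/\eps^4)$ global memory.
\end{lemma}

\subsection{Sparsifying the Fractional Solution}

Let $x=(1-2\eps)\bar x$ and $\kappa_e=\min(1,\eps^4b_e)$. Define a random vector $\tilde x$ as follows. If $x_e\ge\kappa_e$, then $\tilde x_e=x_e$. Otherwise $\tilde x_e=\kappa_e$ with probability $x_e/\kappa_e$, and $\tilde x_e=0$ with the remaining probability. The choices are pairwise independent and come from a seed of $O(\log n)$ bits.

We have $\E[\tilde x]=x$ and $\Var[(A\tilde x)_{v,k}]\le\eps^4(Ax)_{v,k}$. Since $(z-\eps)_+\le z^2/(4\eps)$ for every real $z$, in every coordinate
\[
\big(A\tilde x-(1-\eps)\big)_+\le\big(Ax-(1-2\eps)\big)_++\big(A\tilde x-Ax-\eps\big)_+\le(A\bar x-1)_++\frac{(A\tilde x-Ax)^2}{4\eps}.
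\]
By~\eqref{eq:norms}, it follows that $\E[\exc_{1-\eps}(\tilde x)]\le\exc_1(\bar x)+2\eps^3w(\bar x)$. Property~(i) of Theorem~\ref{thm:fractional} then shows that
\[
\Psi=(1-4\eps)w(\tilde x)-\exc_{1-\eps}(\tilde x)
\]
has expectation at least $(1-O(\eps))\OPT$. The function $\Psi$ is a sum of terms that each depend on the edges at one vertex. We use Lemma~\ref{lem:condexp} to fix a seed with $\Psi\ge\E[\Psi]$.

Next we trim $\tilde x$ by Lemma~\ref{lem:trim} with $\rho=1-\eps$. The result $y\in[0,1]^E$ satisfies
\begin{equation}\label{eq:y}
w(y)\ge(1-O(\eps))\OPT,\qquad y(E(v))\le(1-\eps)b_v,\qquad y_e\le x^\circ_e+\eps^4b_e .
\end{equation}
The last inequality holds because $\tilde x_e\le\max(\bar x_e,\kappa_e)$.

Let $I=\{e:y_e=1\}$ and $J=\{e:0<y_e<1\}$. All but $n$ edges of $J$ have $1>y_e=\tilde x_e\ge\kappa_e$, and hence $y_e\ge\eps^4b_e$. Charge each such edge to an endpoint of smaller budget. A vertex is charged at most $\eps^{-4}$ times, so $|J|\le n+n/\eps^4$.

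\subsection{Proof of Lemma~\ref{lem:round}}

\begin{proof}
We put $I$ into the output. The residual budgets $b'_v=b_v-|I(v)|$ are integers with $b'_v\ge\eps b_v>0$, by~\eqref{eq:y}. The restriction $y'$ of $y$ to $J$ is a fractional $b'$-matching. One machine collects $J$ and $b'$, computes a maximum weight $b'$-matching in $J$, and adds it to the output. The output is a $b$-matching.

We claim that $(1-\eps)y'$ lies in the convex hull of the $b'$-matchings of $(V,J)$. The output then has weight at least $w(I)+(1-\eps)w(y')\ge(1-\eps)w(y)$, as required.

We verify~\eqref{eq:odd}. Fix $U\subseteq V$ and a set $B\subseteq J$ of edges leaving $U$. Let $h=\sum_{v\in U}b'_v+|B|$ and $a=y(J[U])+y(B)$. We know that $a\le h/2$, and that $a=0$ if $h\le1$. If $h\ge1/\eps$, then $(1-\eps)a\le(h-1)/2\le\lfloor h/2\rfloor$.

It remains to consider $2\le h<1/\eps$. Every edge $e\in I$ has $\kappa_e=1$, because $x_e<1$. So both of its endpoints have $b_v\ge\eps^{-4}$ and $b'_v\ge\eps^{-3}>h$. Hence no vertex of $U$ is incident to $I$, and $b'=b$ on $U$. The set $J[U]\cup B$ has at most $h^2$ edges, each with $b_e\le h$. The vector $x^\circ\in\cP$ satisfies~\eqref{eq:odd} for $U$ and $B$ with this same value of $h$. By~\eqref{eq:y},
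\[
a\le\lfloor h/2\rfloor+\eps^4h^3\le\lfloor h/2\rfloor+\eps .
\]
Since $\lfloor h/2\rfloor\ge1$, we conclude that $(1-\eps)a\le\lfloor h/2\rfloor$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:fractional} and then that of Lemma~\ref{lem:round}. This gives the required approximation, rounds and memory in exact arithmetic. It remains to show that $O(\log n)$-bit numbers suffice.

Let $\eta$ be a power of two that is at most a sufficiently small inverse polynomial in $n$. Each local maximization is a concave quadratic program over a box or over a $b$-matching polytope. We solve it to additive error $\eta$, which takes polynomial time because linear optimization over these sets does~\cite{Schrijver}. In Algorithm~2 we add the constraint $\|Ay\|_\infty\le2$, which does not change the optimum by Lemma~\ref{lem:load}.

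We round all stored solutions, prices and shares down to multiples of $\eta$. This preserves the caps, the load bounds, and membership in $\cP$ and $\cS$. Prices grow by at most $2$ per iteration, so all stored numbers are bounded by $\poly(n)$. On level $K$, the argument for~\eqref{eq:gap} with $\delta=\sqrt\eta$ turns approximate optimality into property (c), with error $\sqrt\eta\cdot\poly(n)$. Likewise, each use of Lemma~\ref{lem:level}(c) and of~\eqref{eq:proj} acquires an error of at most $\sqrt\eta\cdot\poly(n)$.

Each of these inequalities concerns the stored values of a single iteration, so the errors add up and do not compound. Their sum is below $\eps\le\eps\OPT$ when $\eta$ is small enough. Finally, in the rounding step we first round each $x_e$ down to a multiple of $\eta\kappa_e$. The probabilities can then be generated exactly from a seed of $O(\log n)$ bits, and the loss in weight is again negligible.
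\end{proof}

\end{document}
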